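\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the moment-preserving Young's inequality of Ampatzoglou and L\'eger for the Boltzmann gain operator with hard potentials. It consists of two classical changes of variables and one application of H\"older's inequality. The set of collisions is not decomposed, and all exponents are treated at once. The growth of the cross-section is absorbed because, in Carleman's variables, the slower outgoing velocity ranges over a plane, and $\jb{v}^{-m}$ is integrable on planes for $m>2$. The proof also weakens the assumptions on the weights, and it yields a gain of $2/p'-\gamma$ moments.
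\end{abstract}

\title[A short proof of the moment-preserving Young's inequality]{A short proof of the moment-preserving Young's inequality for the Boltzmann gain operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setup and goal of this paper}
The density $f(t,x,v)$ of a dilute gas evolves according to the Boltzmann equation
\[
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-Q^-(f,f).
\]
We study the gain operator, which acts only on the velocity $v\in\R^3$:
\[
Q^+(f,f)(v)=\int_{\R^3\times\Sp^2}|u|^\gamma\, b(\widehat u\cdot\sigma)f(v^*)f(v_1^*)\,d\sigma\,dv_1 .
\]
Here
\begin{equation}\label{law}
u=v-v_1,\qquad V=\frac{v+v_1}{2},\qquad v^*=V-\frac{|u|}{2}\sigma,\qquad v_1^*=V+\frac{|u|}{2}\sigma .
\end{equation}
Collisions conserve the energy $E:=|v|^2+|v_1|^2=|v^*|^2+|v_1^*|^2$. We assume that
\begin{equation}\label{H}
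b:[-1,1]\to\R\ \text{ is non-negative, even and bounded.}\tag{H}
\end{equation}
One speaks of Maxwell molecules if $\gamma=0$, of hard potentials if $0<\gamma<2$, and of hard spheres if $\gamma=1$ and $b=1$.

\subsubsection*{Half-sphere restriction and bilinear operators}
The reflection $\sigma\mapsto-\sigma$ exchanges $v^*$ and $v_1^*$, so in $Q^+(f,f)$ one may always take $v_1^*$ to be the faster of the two. Following Ampatzoglou and L\'eger \cite{AL}, we therefore work with
\begin{equation}\label{gain}
Q^+(f,g)(v):=2\int_{\R^3\times\Sp^2}|u|^\gamma\, b(\widehat u\cdot\sigma)f(v^*)g(v_1^*)\mathds 1_{|v_1^*|^2>E/2}\,d\sigma\,dv_1 .
\end{equation}
They showed that, despite the unbounded factor $|u|^\gamma$, this operator obeys Young's inequality with the same polynomial weight on both sides. Our goal is a simpler proof of their theorem.

\subsubsection*{Related literature}
Young's inequalities for $Q^+$ go back to Gustafsson \cite{Gus}, and were developed by Mouhot--Villani \cite{MV}, Alonso--Carneiro \cite{AC} and Alonso--Carneiro--Gamba \cite{ACG}. For hard potentials, these estimates require more moments of the inputs than they return. He--Jiang--Kuo--Liang \cite{HJKL} used Fourier integral operators to avoid this loss for $0\le\gamma\le1$, under the different scaling $\frac1p+\frac1q=1+\frac1r+\frac\gamma3$.

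The closest work is \cite{AL}. The proof there splits $Q^+$ into small, regular and singular parts. The first two are controlled by a separate theorem on Maxwell molecules. The singular part is split again, into an aligned and a perpendicular region, and each region needs its own lower bound on $\jb{v^*}$ and its own spherical integral. The cases $r=\infty$ and $r<\infty$ are handled separately. We keep one idea from that proof, which is to insert powers of the collision angle into the three-factor H\"older inequality behind Young's inequality. None of the other steps is needed.

Our change of variables is due to Carleman \cite{Car}. Exploiting decay along Carleman's planes is a classical device for pointwise bounds; see Arkeryd \cite{Ark}, Gamba--Panferov--Villani \cite{GPV} and, recently, Zhu \cite{Zhu}. The cubic angular factors in Lemma~\ref{lem:avg} are the Jacobians familiar from \cite{ACG}. They also appear in the treatment of soft potentials by Chou--He--Jiang--Spector \cite[Proposition 2.5]{CHJS}. What we add is the reduction of the whole theorem to the single average \eqref{avg2}.

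\subsection{Heuristics}
The obstacle identified in \cite{AL} is that $v^*$ may be small while $|u|$ is large, so that the weight on $f$ cannot compensate $|u|^\gamma$ pointwise. Now fix $v$ and $v_1^*$. Then $v^*$ ranges over a plane, and up to an angular factor the collision measure on this plane is $|u|^{-2}$ times area. A weight $\jb{v^*}^{-m}$ with $m>2$ has bounded integral over all planes, so two powers of $|u|$ are left to spare.

In H\"older's inequality, the factor that is averaged in this way is raised to the power $p'$. We can thus expect to absorb $2/p'$ powers of velocity at the price of a weight of order $l>2/p'$ on $f$. This accounts for the two thresholds $\gamma\le 2/p'$ and $l>2/p'$ below.

\subsection{Main results}
We prove the main theorem of \cite{AL}, which reads as follows.

\begin{theorem}[Ampatzoglou--L\'eger]\label{thm:main}
Assume \eqref{H} and $0<\gamma<2$. Suppose that
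\[
1\le p,q<3,\qquad p\ge\frac{2}{2-\gamma},\qquad \frac2{2-\gamma}\le r\le\infty,\qquad \frac1p+\frac1q=1+\frac1r,
\]
and that $k\ge l>2/p'$ and $k>1/q'$. Then $Q^+$ has a unique bounded bilinear extension $\jb v^{-k}L^p\times\jb v^{-k}L^q\to\jb v^{-k}L^r$, and
\begin{equation}\label{main}
\|\jb v^kQ^+(f,g)\|_{L^r}\lesssim\|\jb v^lf\|_{L^p}\|\jb v^kg\|_{L^q}.
\end{equation}
\end{theorem}

The argument gives the following stronger statement with no extra work.

\begin{theorem}\label{thm:gain}
Assume \eqref{H} and $\gamma\ge0$. Let $1<p<3$, $1\le q<3$ and $1\le r\le\infty$ satisfy $\frac1p+\frac1q=1+\frac1r$, and let $k\ge\gamma$ and $l>2/p'$. For $f\in\jb v^{-l}L^p$ and $g\in\jb v^{-k}L^q$, the integral \eqref{gain} converges absolutely for almost every $v$, and
\begin{equation}\label{strong}
\|\jb v^{k+\frac2{p'}-\gamma}\,Q^+(f,g)\|_{L^r}\lesssim\|\jb v^lf\|_{L^p}\|\jb v^kg\|_{L^q}.
\end{equation}
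\end{theorem}

\begin{remark}
For $0<\gamma<2$, the condition $p\ge\frac2{2-\gamma}$ is equivalent to $\frac2{p'}-\gamma\ge0$. Hence, in \eqref{main}, the assumptions $k\ge l$ and $k>1/q'$ can be replaced by $k\ge\gamma$, and moments are gained when $p>\frac2{2-\gamma}$.
\end{remark}

\subsection*{Organization of the paper}
\begin{itemize}
\item[--] Section~\ref{sec:tools} proves the two classical changes of variables.
\item[--] Section~\ref{sec:maxwell} shows that the gain operator for Maxwell molecules gains $2/p'$ moments.
\item[--] Section~\ref{sec:hard} deduces Theorems~\ref{thm:main} and~\ref{thm:gain} by a pointwise comparison.
\end{itemize}
No result from the works cited above is used in the proofs.

\subsection*{Notation}
We set $\jb v=(1+|v|^2)^{1/2}$, $\widehat u=u/|u|$ and $\frac1{p'}=1-\frac1p$. The constant implied by $\lesssim$ may depend on the exponents and on $\sup b$, but not on the functions or the velocities. All functions are Borel measurable.

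By \eqref{law}, we have $v-v^*=\frac12(u+|u|\sigma)$ and $v-v_1^*=\frac12(u-|u|\sigma)$. The relative lengths of these two vectors are denoted by
\begin{equation}\label{ss}
s:=\frac{|v-v^*|}{|u|}=\sqrt{\frac{1+\widehat u\cdot\sigma}2},\qquad
s_1:=\frac{|v-v_1^*|}{|u|}=\sqrt{\frac{1-\widehat u\cdot\sigma}2}.
\end{equation}
We ignore the null set where $u=0$ or $\sigma=\pm\widehat u$, so that $0<s,s_1<1$.

\section{Technical toolbox}\label{sec:tools}
Both lemmas in this section are standard; see for instance \cite{Car,Vil}. We include their short proofs.

\subsection{Carleman variables}
For $y_1\ne v$, let $\Pi(v,y_1)$ be the plane through $v$ orthogonal to $v-y_1$, and let $dS$ be its area measure.

\begin{lemma}\label{lem:carleman}
For every $v\in\R^3$ and every $\Psi:\R^3\times\R^3\to[0,\infty]$,
\begin{equation}\label{carleman}
\int_{\R^3\times\Sp^2}s_1|u|^2\,\Psi(v^*,v_1^*)\,d\sigma\,dv_1
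=4\int_{\R^3}\int_{\Pi(v,y_1)}\Psi(y,y_1)\,dS(y)\,dy_1 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $u\neq0$, write $\sigma=\widehat u-2(\widehat u\cdot\omega)\omega$, where $\omega\in\Sp^2$ and $\widehat u\cdot\omega>0$. Along the axis $\widehat u$, the vector $\omega$ has height $s_1$ and $\sigma$ has height $1-2s_1^2$, while their azimuths differ by $\pi$. Area on $\Sp^2$ is the product of the height and azimuth measures, so $d\sigma=4s_1\,d\omega$.

Next, fix $\omega$ and write $u=\rho\omega+z$, with $\rho=s_1|u|>0$ and $z\perp\omega$. Then $v_1^*=v-\rho\omega$, $v^*=v-z$ and $dv_1=du=d\rho\,dS(z)$. The left side of \eqref{carleman} therefore equals
\[
4\int_{\Sp^2}\int_0^\infty\int_{\omega^\perp}\Psi(v-z,v-\rho\omega)\,dS(z)\,\rho^2\,d\rho\,d\omega .
\]
This is the right side, written in the polar coordinates $y_1=v-\rho\omega$.
\end{proof}

\subsection{Pre-post collisional change of variables}
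\begin{lemma}\label{lem:prepost}
For non-negative functions $h$ on $[-1,1]$ and $F,G$ on $\R^3$,
\[
\int_{\R^6\times\Sp^2}h(\widehat u\cdot\sigma)F(v^*)G(v_1^*)\,d\sigma\,dv_1\,dv=2\pi\|h\|_{L^1(-1,1)}\|F\|_{L^1}\|G\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Write $u=\rho\eta$ with $\eta\in\Sp^2$, so that $dv_1\,dv=\rho^2\,d\rho\,d\eta\,dV$. Only $h(\eta\cdot\sigma)$ depends on $\eta$, and its integral in $\eta$ is $2\pi\|h\|_{L^1}$. With $\xi=\rho\sigma$, what remains is $\int_{\R^6}F(V-\frac\xi2)G(V+\frac\xi2)\,d\xi\,dV=\|F\|_{L^1}\|G\|_{L^1}$.
\end{proof}

\section{Maxwell molecules}\label{sec:maxwell}

\subsection{Averaging estimates}
Estimate \eqref{avg2} below is the source of the gain of moments.

\begin{lemma}\label{lem:avg}
Let $\eps>0$ and $m>2$, and set $w:=(ss_1)^{\eps-2}$. For $F,G\ge0$,
\begin{align}
\sup_{v\in\R^3}\int_{\R^3\times\Sp^2}w\,s^3F(v^*)\,d\sigma\,dv_1&\lesssim\|F\|_{L^1},\label{avg1}\\
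\sup_{v\in\R^3}\int_{\R^3\times\Sp^2}w\,s_1^3\,\frac{\jb v^2}{\jb{v^*}^m}\,G(v_1^*)\,d\sigma\,dv_1&\lesssim\|G\|_{L^1},\label{avg2}\\
\int_{\R^6\times\Sp^2}w\,F(v^*)G(v_1^*)\,d\sigma\,dv_1\,dv&\lesssim\|F\|_{L^1}\|G\|_{L^1}.\label{avg3}
\end{align}
\end{lemma}

\begin{proof}
Fix $v$. Since $|v-v^*|=s|u|$, we have
\begin{equation}\label{identity}
w\,s_1^3=s_1|u|^2\,\frac{(ss_1)^\eps}{|v-v^*|^2}.
\end{equation}
Let $\tau:=s/s_1=|v-v^*|/|v-v_1^*|$, and note that $ss_1\le\min(\tau,\tau^{-1})$. We apply Lemma~\ref{lem:carleman} and use polar coordinates centered at $v$ in $\Pi(v,y_1)$, in which $|v-y|^{-2}\,dS(y)=\tau^{-1}\,d\tau\,d\phi$. This gives
\begin{equation}\label{avg0}
\int_{\R^3\times\Sp^2}w\,s_1^3\,G(v_1^*)\,d\sigma\,dv_1
\le8\pi\|G\|_{L^1}\int_0^\infty\min(\tau,\tau^{-1})^\eps\,\frac{d\tau}\tau
=\frac{16\pi}\eps\|G\|_{L^1}.
\end{equation}
The reflection $\sigma\mapsto-\sigma$ exchanges $(v^*,s)$ with $(v_1^*,s_1)$ and preserves $w$. Thus \eqref{avg0} implies \eqref{avg1}.

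For \eqref{avg2}, we combine $\jb v^2\le2\jb{v^*}^2+2|v-v^*|^2$ with \eqref{identity}. As $m>2$ and $ss_1\le1$, we find
\[
w\,s_1^3\,\frac{\jb v^2}{\jb{v^*}^m}\le2\,w\,s_1^3+2\,\frac{s_1|u|^2}{\jb{v^*}^{m}}.
\]
The first term is covered by \eqref{avg0}. By Lemma~\ref{lem:carleman}, the second contributes
\[
8\int_{\R^3}G(y_1)\int_{\Pi(v,y_1)}\frac{dS(y)}{\jb y^{m}}\,dy_1
\le8\|G\|_{L^1}\int_{\R^2}\frac{dz}{(1+|z|^2)^{m/2}}=\frac{16\pi}{m-2}\|G\|_{L^1}.
\]
Here we used $|y|\ge|y-y_0|$, where $y_0$ is the point of the plane closest to the origin.

Finally, \eqref{ss} gives $w=h(\widehat u\cdot\sigma)$ with $h(\lambda)=\big(\frac{1-\lambda^2}4\big)^{\frac\eps2-1}$. This function is integrable on $(-1,1)$, so \eqref{avg3} follows from Lemma~\ref{lem:prepost}.
\end{proof}

\subsection{Gain of moments}
Define the gain operator for Maxwell molecules by
\[
Q_M^+(f,g)(v):=\int_{\R^3\times\Sp^2}f(v^*)g(v_1^*)\,d\sigma\,dv_1 .
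\]

\begin{theorem}\label{thm:maxwell}
Let $1<p<3$, $1\le q<3$ and $1\le r\le\infty$ satisfy $\frac1p+\frac1q=1+\frac1r$, and let $l>2/p'$. For $f,g\ge0$,
\[
\|\jb v^{2/p'}Q_M^+(f,g)\|_{L^r}\lesssim\|\jb v^lf\|_{L^p}\|g\|_{L^q}.
\]
\end{theorem}

\begin{proof}
Set $F:=(\jb v^lf)^p$ and $G:=g^q$. We will use Lemma~\ref{lem:avg} with
\[
m:=lp'>2,\qquad \eps:=\min\Big(\frac3p,\frac3q\Big)-1>0 .
\]
This choice of $\eps$ ensures that
\begin{equation}\label{angular}
w\,s^{3/q'}s_1^{3/p'}=s^{\,\eps+1-\frac3q}\,s_1^{\,\eps+1-\frac3p}\ge1 .
\end{equation}
The relation between $p,q,r$ gives
\[
\frac1{q'}+\frac1r=\frac1p,\qquad\frac1{p'}+\frac1r=\frac1q,\qquad\frac1{q'}+\frac1{p'}+\frac1r=1 .
\]
Multiplying $\jb v^{2/p'}f(v^*)g(v_1^*)$ by the left side of \eqref{angular} and regrouping, we obtain
\begin{multline*}
\jb v^{2/p'}f(v^*)g(v_1^*)\\
\le\Big(w\,s^3F(v^*)\Big)^{\frac1{q'}}
\Big(w\,s_1^3\,\frac{\jb v^2}{\jb{v^*}^m}\,G(v_1^*)\Big)^{\frac1{p'}}
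\Big(w\,F(v^*)G(v_1^*)\Big)^{\frac1r}.
\end{multline*}
Here and below, a factor with exponent zero (which occurs when $q=1$ or $r=\infty$) is read as $1$. H\"older's inequality in $(v_1,\sigma)$, followed by \eqref{avg1} and \eqref{avg2}, yields
\[
\jb v^{2/p'}Q_M^+(f,g)(v)\lesssim\|F\|_{L^1}^{\frac1{q'}}\|G\|_{L^1}^{\frac1{p'}}
\Big(\int_{\R^3\times\Sp^2}w\,F(v^*)G(v_1^*)\,d\sigma\,dv_1\Big)^{\frac1r}.
\]
By \eqref{avg3}, the last factor has $L^r$ norm $\lesssim\|F\|_{L^1}^{1/r}\|G\|_{L^1}^{1/r}$. The $L^r$ norm of the left side is therefore $\lesssim\|F\|_{L^1}^{1/p}\|G\|_{L^1}^{1/q}=\|\jb v^lf\|_{L^p}\|g\|_{L^q}$.
\end{proof}

\section{Moment-preserving Young's inequality for hard potentials}\label{sec:hard}

\subsection{Proof of Theorem~\ref{thm:gain}}
On the set where $|v_1^*|^2>E/2$, we have $|v|^2\le E<2|v_1^*|^2$ and $|u|^2\le2E<4|v_1^*|^2$. Since $k\ge\gamma\ge0$, it follows that $\jb v^{k-\gamma}|u|^\gamma\lesssim\jb{v_1^*}^k$ on this set. As $b$ is bounded, we get
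\[
\jb v^{k-\gamma}\,Q^+(|f|,|g|)(v)\lesssim Q_M^+\big(|f|,\jb\cdot^k|g|\big)(v)\qquad\text{for all }v\in\R^3 .
\]
Multiply by $\jb v^{2/p'}$ and apply Theorem~\ref{thm:maxwell}. This proves \eqref{strong} for $Q^+(|f|,|g|)$. Hence \eqref{gain} converges absolutely almost everywhere, and \eqref{strong} holds for $Q^+(f,g)$ as well. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The assumption $p\ge\frac2{2-\gamma}$ gives $p>1$ and $\gamma\le2/p'$, so that $k\ge l>2/p'\ge\gamma$. Theorem~\ref{thm:gain} thus applies, and \eqref{strong} implies \eqref{main} because $k+\frac2{p'}-\gamma\ge k$.

By \eqref{main} and bilinearity, changing $f$ or $g$ on a null set changes $Q^+(f,g)$ only on a null set. Since $l\le k$, the integral \eqref{gain} therefore defines a bounded bilinear map $\jb v^{-k}L^p\times\jb v^{-k}L^q\to\jb v^{-k}L^r$. As $p,q<\infty$, continuous compactly supported functions are dense in both input spaces, so this is the only bounded extension of $Q^+$ from such functions. \qed

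\end{document}
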